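# An elementary proof of the structure theorem for Bunce–Deddens algebras over free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell proved that Bunce–Deddens algebras over nonabelian free groups are simple, monotracial, selfless and pure, have real rank zero and stable rank one, and are neither nuclear nor $\mathcal Z$-stable. We give a short, self-contained proof. All the regularity properties are deduced from one projection $P$ satisfying $PxP=\tau(x)P$ and one unitary that moves it. No theorem on selflessness, stable rank, real rank or strict comparison is quoted.

## 1. Introduction

Let $G=F_d$ with $d\ge2$. Let $\sigma=(G_n)$ be a decreasing sequence of finite-index normal subgroups with trivial intersection. Put
$$X=\varprojlim G/G_n,\qquad \mathsf{BD}(F_d,\sigma)=C(X)\rtimes_r G .$$
Write $u_g$ for the canonical unitaries, $E$ for the canonical expectation onto $C(X)$, and $\mu$ for the Haar measure on $X$. Then $\tau=\mu\circ E$ is a faithful tracial state.

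**Theorem** (Bell [B1, Theorem A]). *The algebra $\mathsf{BD}(F_d,\sigma)$ is a simple, separable, unital, nonnuclear, non-$\mathcal Z$-stable C\*-algebra with real rank zero, stable rank one and a unique tracial state. It is selfless and pure.*

### Previous proofs

Bell [B1] writes the algebra as a limit of matrix algebras over the $C_r^*(G_n)$ and then uses the following results.

- The algebras $C_r^*(G_n)$ are selfless. This is due to Amrutam, Gao, Kunnawalkam Elayavalli and Patchell [AGKP], with other proofs by Ozawa [O].
- Selflessness passes to matrix algebras and inductive limits [R, Theorems 4.3 and 4.1].
- Selflessness implies stable rank one and strict comparison [R, Theorem 3.1]. This rests on the structure theory of reduced free products [DHR, DR].
- Pureness, real rank zero and non-$\mathcal Z$-stability then follow using [APTV], [Rø2] and [DV], respectively.

A later proof [B2] covers many more actions. It combines averaging by Fourier matrices with Ozawa's Toeplitz–Pimsner criterion for selflessness, and again quotes [R] for the consequences.

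Klisse and Pagliero [KP] have since characterised selflessness by a pair of compression relations, using a universal property due to Hasegawa [H]. Selflessness is derived from a cyclic form of Powers' property in [AKP].

### What is new

The theorem is Bell's. The contribution here is a proof that uses none of the results listed above.

1. A product of four explicit unitaries makes the relation $PxP=\tau(x)P$ hold exactly on any finite set of matrices over a free group ring (Section 2). This replaces the permanence theorems of [R] and the averaging estimates of [B2].
2. Stable rank one and strict comparison follow from that relation in a few lines each, without free products or selflessness. Real rank zero then follows by approximating self-adjoint elements by elements $g^*(2q-1)g$, with $q$ a projection and $g$ invertible (Section 3). This is the main simplification.
3. Selflessness follows from the same relation by a telescoping sum (Section 4). This is a direct proof of the case of the Hasegawa–Klisse–Pagliero criterion that we need.

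The same arguments prove stable rank one, strict comparison and selflessness for $C_r^*(F_d)$ itself. We do not aim at the wider classes of groups treated in [B1, B2]. Borrowed ideas are credited where they occur.

### Conventions and background

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and regard $A$ as the constant sequences in its norm ultrapower $A^{\mathcal U}$. Write $\|x\|_2=\tau(x^*x)^{1/2}$. For positive $a,b$, put $d_\tau(a)=\lim_k\tau(a^{1/k})$, and write $a\precsim b$ if $a$ is a limit of elements $g^*bg$.

A unital C\*-algebra $A$ with a faithful tracial state $\tau$

- has *stable rank one* if its invertible elements are dense;
- has *real rank zero* if its invertible self-adjoint elements are dense in its self-adjoint part;
- is *pure* if, for all $x,y$ in the Cuntz semigroup $\mathrm{Cu}(A)$ and all $n\ge1$, the inequality $(n+1)x\le ny$ implies $x\le y$, and there is $z$ with $nz\le x\le(n+1)z$;
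- is *selfless* if $A\ne\mathbb C$ and there is a unital trace-preserving embedding of the reduced free product $(A,\tau)*(A,\tau)$ in $(A^{\mathcal U},\tau^{\mathcal U})$ that is the inclusion on the first factor.

We use textbook C\*-algebra theory, including the construction of reduced free products [VDN] and the basic properties of $\mathrm{Cu}(A)$ [GP], and the Nielsen–Schreier theorem. The two negative assertions also use two classical facts:

- $C_r^*(F_d)$ is not nuclear [BO, Theorem 2.6.8].
- $\mathcal Z$ is simple, unital, noncommutative and monotracial, and $\mathcal Z\cong\mathcal Z^{\otimes\infty}$ [JS].

## 2. The projection

Let $H$ be a group. For $x\in M_m(\mathbb CH)$, let $\kappa(x)\in M_m(\mathbb C)$ be the coefficient of the identity of $H$. The canonical trace is $\tau(x)=\frac1m\operatorname{Tr}\kappa(x)$.

Call a unital C\*-algebra with a faithful tracial state *admissible* if it is the closure of an increasing union of unital \*-subalgebras
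$$\mathcal A_n\cong M_{m_n}(\mathbb CH_n),$$
where the $H_n$ are countable nonabelian free groups and the \*-isomorphisms preserve the traces. If $A$ is admissible, so is each $M_k(A)$.

A faithful trace determines the norm, by $\|x\|=\lim_k\tau((x^*x)^k)^{1/2k}$. Hence the closure of $\mathcal A_n$ is $M_{m_n}(C_r^*(H_n))$.

**Lemma 1.** *$\mathsf{BD}(F_d,\sigma)$ is admissible, with $m_n=[G:G_n]\to\infty$.*

*Proof.* This is the usual matrix decomposition. Let $\mathcal A_n$ be the span of the $fu_g$ with $g\in G$ and $f$ factoring through $G/G_n$. These algebras increase and have dense union.

Fix $n$, and let $g_1,\dots,g_m$ represent the cosets in $G/G_n$. Let $p$ be the indicator function of the fibre over the trivial coset, and put $v_i=u_{g_i}p$. Then $v_i^*v_j=\delta_{ij}p$ and $\sum_iv_iv_i^*=1$, and $p$ commutes with $u_h$ for $h\in G_n$. So
$$e_{ij}\otimes h\longmapsto v_iu_hv_j^*=(v_iv_i^*)\,u_{g_ihg_j^{-1}}$$
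is a \*-homomorphism from $M_m(\mathbb CG_n)$ onto $\mathcal A_n$. It preserves the trace, so it is injective.

The group $G_n$ is free and nonabelian by Nielsen–Schreier. The indices tend to infinity because $G$ is infinite and $\bigcap G_n=\{e\}$. ∎

Let $s,t$ be distinct members of a basis of a free group $H$. On $\mathbb C^m\otimes\ell^2(H)$, let $P_\pm$ be the projection corresponding to the reduced words that begin with $s^{\pm1}$. Put $P=P_++P_-$. Regarding $s$ as a unitary acting by left translation, we have
$$s(1-P_-)s^{-1}=P_+ .$$

**Lemma 2.** *For every finite $F\subset M_m(\mathbb CH)$ there is a unitary $w\in M_m(\mathbb CH)$ such that $Pw^*xwP=\tau(x)P$ for all $x\in F$.*

*Proof.* Put $\Delta_L=\operatorname{diag}(t^L,t^{2L},\dots,t^{mL})$. The $(i,j)$ entry of $\kappa(\Delta_L^*x\Delta_L)$ is the coefficient of $t^{(i-j)L}$ in $x_{ij}$. So for large $L$, conjugation by $\Delta_L$ replaces $\kappa(x)$ by its diagonal part.

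Let $\Phi\in M_m(\mathbb C)$ be the unitary Fourier matrix. Its entries have modulus $m^{-1/2}$, so it conjugates each diagonal matrix to a matrix with constant diagonal. Choosing first $L$ and then $L'$ large, we find that $w_0=\Delta_L\Phi\Delta_{L'}$ satisfies
$$\kappa(w_0^*xw_0)=\tau(x)1\qquad(x\in F).$$
Thus the elements $w_0^*xw_0-\tau(x)1$ are supported on a finite set $K\subset H\setminus\{e\}$.

Let $N$ exceed the length of every element of $K$. For $g\in K$, the reduced form of $g'=t^{-N}gt^N$ begins and ends with $t^{\pm1}$. So $g'$ sends each word beginning with $s^{\pm1}$ to a word beginning with $t^{\pm1}$, and $Pg'P=0$. Take $w=w_0t^N$. ∎

Conjugation by $t^N$ is Powers' device [P]. Fourier matrices are used for an approximate version of the first step in [B2].

**Proposition 3.** *Let $A$ be admissible. There are unitaries $u_n\in A$, defining $u=(u_n)\in A^{\mathcal U}$, a C\*-algebra $B$ containing $C^*(A,u)$ unitally, and projections $P_+,P_-,Q\in B$ with sum $1$, such that, with $P=P_++P_-$,*
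$$u(1-P_-)u^*=P_+\qquad\text{and}\qquad PxP=\tau(x)P\quad(x\in A).\tag{1}$$

*Proof.* Choose increasing finite sets $S_n\subset\mathcal A_n$ whose union is dense in $A$. Let $w_n$ be given by Lemma 2 for $S_n$, with corresponding generator $s_n$ and projections $P_{\pm,n}$.

The ultraproduct $\prod_{\mathcal U}\overline{\mathcal A_n}$ is a closed subalgebra of $A^{\mathcal U}$. It contains every $\mathcal A_k$, hence it contains $A$. It is also a unital subalgebra of
$$B=\prod\nolimits_{\mathcal U}\mathbb B\big(\mathbb C^{m_n}\otimes\ell^2(H_n)\big).$$
Put $u_n=w_ns_nw_n^*$ and $P_\pm=(w_nP_{\pm,n}w_n^*)_n$. The first relation holds in each coordinate. The second holds for $x\in\bigcup S_n$, hence for all $x\in A$. ∎

**In Sections 3 and 4, $A$ is admissible and this notation is fixed.** The second relation in (1) gives
$$\|xP\|\le\|x\|_2,\qquad\|Px\|\le\|x\|_2,\qquad P_-xP_+=0\qquad(x\in A).\tag{2}$$
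The first says that $u(Q+P_+)u^*=P_+$, so $u^kQu^{-k}\le P_+$ for $k\ge1$. Therefore
$$\text{the projections }u^kQu^{-k}\ (k\in\mathbb Z)\text{ are pairwise orthogonal, and }Q\le uPu^*.\tag{3}$$

An element of $C^*(A,u)$ that is invertible in $B$ is invertible in $C^*(A,u)\subset A^{\mathcal U}$. Any sequence in $A$ representing it therefore has an invertible term.

## 3. Regularity

### 3.1. Simplicity and uniqueness of the trace

This is Powers' argument [P]. Let $v\in B$ be a unitary and $R\in B$ a projection such that the $v^kRv^{-k}$ are pairwise orthogonal. Then
$$(1-R)y(1-R)=0\quad\Longrightarrow\quad\Big\|\frac1N\sum_{k=1}^Nv^kyv^{-k}\Big\|\le\frac{2\|y\|}{\sqrt N}.\tag{4}$$
Indeed, $y=Ry+(1-R)yR$. The conjugates of $Ry$ have orthogonal ranges, so their sum has norm at most $\sqrt N\|y\|$. The same applies to the adjoint of $(1-R)yR$.

For $x\in A$, apply (4) with $v=u$, $R=Q$ and $y=x-\tau(x)1$, and replace $u$ by a suitable $u_n$. This shows that $\tau(x)1$ is a norm limit of averages of unitary conjugates of $x$ in $A$. Hence $\tau$ is the only tracial state. A closed ideal containing a nonzero $x\ge0$ contains $\tau(x)1\neq0$, so $A$ is simple.

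### 3.2. Stable rank one

We first show that
$$1-yu\text{ is invertible whenever }y\in A\text{ and }\|y\|_2<1.\tag{5}$$
By (1), $u=V+W$ with $V=P_+u$ and $W=uP_-$. By (2), $WyV=0$, so
$$1-yu=(1-yW)(1-yV).$$
Also by (2), $\|yV\|<1$ and $\|Wy\|<1$. Since $1-yW$ is invertible whenever $1-Wy$ is, both factors are invertible. This proves (5).

Now let $x\in A$ be noninvertible and let $\varepsilon>0$. Put
$$y=x\max(|x|,\varepsilon)^{-1},\qquad h=(|x|-\varepsilon)_+ .$$
Then $\|y\|\le1$, $y^*yh=h$ and $x-yh=\varepsilon y$. If $\|y\|_2=1$, faithfulness of $\tau$ would give $y^*y=yy^*=1$, and $x$ would be invertible. So we may choose $r$ with $\|y\|_2<r<1$.

By (5), $y^*-ru^*=-r(1-r^{-1}y^*u)u^*$ is invertible. Hence $y^*-ru_n^*$ is invertible in $A$ for some $n$. From $y^*yh=h$ we get
$$yh=(y^*-ru_n^*)^{-1}(1-ru_n^*y)\,h .$$
The middle factor is invertible because $r<1$, and $h\ge0$ is a limit of invertibles. So $yh$ is a limit of invertibles. Since $\|x-yh\|\le\varepsilon$, the algebra $A$ has stable rank one.

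The splitting of $u$ comes from [HP] and is used in [O]. Bounding the distance to the invertibles by the 2-norm is the strategy of [DHR]. The last displayed identity is a short form of the argument from [Rø1] on which [DHR] relies.

### 3.3. Strict comparison

*Claim: if $a,b\in A_+$ and $d_\tau(a)<d_\tau(b)$, then $a\precsim b$.*

We may assume $\|b\|\le1$. Let $\varepsilon>0$ and put $e=\min(a/\varepsilon,1)$, so that $\tau(e)\le d_\tau(a)$. Choose $c=b^{1/k}$ with $\tau(c)>\tau(e)$.

We show that the positive element $(1-e)+ucu^*$ is invertible. If it is not, some state of $B$ vanishes on it. The GNS vector $\xi$ of that state satisfies $e\xi=\xi$ and $u(1-c)u^*\xi=\xi$. By (2) and $Q\le uPu^*$,
$$1=\|P\xi\|^2+\|Q\xi\|^2\le\|Pe\|^2+\|P(1-c)\|^2\le\tau(e)+\tau(1-c)<1,$$
a contradiction.

So $1-e+u_ncu_n^*\ge\delta1$ for some $n$ and some $\delta>0$. Multiply on both sides by $z=(a-\varepsilon)_+^{1/2}$, which annihilates $1-e$. This gives
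$$\delta\,(a-\varepsilon)_+\le zu_ncu_n^*z\precsim c\precsim b .$$
As $\varepsilon$ was arbitrary, $a\precsim b$.

The idea of obtaining comparison by moving one element into general position with respect to the other goes back to the free product arguments of [DR]; see also [R].

### 3.4. Real rank zero

In this subsection and the next, assume $m_n\to\infty$. Each $\mathcal A_n$ contains projections of trace $j/m_n$ for $0\le j\le m_n$. So the traces of projections in $A$ are dense in $[0,1]$.

Let $x\in A$ be self-adjoint and noninvertible, and let $\varepsilon>0$. Put $a=(x-\varepsilon)_+$ and $b=(-x-\varepsilon)_+$, so that $\|x-(a-b)\|\le\varepsilon$. Since $\tau$ is faithful and $0$ lies in the spectrum of $x$, the spectral measure of $x$ gives positive mass to $(-\varepsilon,\varepsilon)$. Hence $d_\tau(a)+d_\tau(b)<1$.

Choose a projection $q\in A$ with $d_\tau(a)<\tau(q)<1-d_\tau(b)$. By §3.3 there are $g_1,g_2\in A$ with
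$$\|a-g_1^*qg_1\|<\varepsilon,\qquad\|b-g_2^*(1-q)g_2\|<\varepsilon .$$
Then $g=qg_1+(1-q)g_2$ satisfies
$$\|x-g^*(2q-1)g\|<3\varepsilon .$$
By §3.2 we may perturb $g$ to be invertible while keeping this inequality. Then $g^*(2q-1)g$ is self-adjoint and invertible. So $A$ has real rank zero.

### 3.5. Pureness

We recall the standard facts needed from [GP]. Every element of $\mathrm{Cu}(A)$ is the supremum of an increasing sequence of classes of positive matrices over $A$. Using $\tau\otimes\operatorname{Tr}$, the function $d_\tau$ extends to an additive, order-preserving map $\mathrm{Cu}(A)\to[0,\infty]$ that preserves suprema of increasing sequences. It vanishes only at $0$, because $\tau$ is faithful.

Applying §3.3 to the admissible algebras $M_k(A)$ and taking suprema gives
$$x\le y\quad\text{whenever}\quad d_\tau(x)<d_\tau(y)\ \text{ or }\ d_\tau(y)=\infty.\tag{6}$$

Suppose $(n+1)x\le ny$. Then either $x=y=0$ or (6) applies, so $x\le y$.

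Next let $x$ and $n$ be given. If $d_\tau(x)$ is $0$ or $\infty$, put $z=x$. Otherwise let $z$ be the class of a projection in a matrix algebra over $A$ with
$$\frac{d_\tau(x)}{n+1}<d_\tau(z)<\frac{d_\tau(x)}n .$$
Then $nz\le x\le(n+1)z$, trivially if $x=0$ and by (6) otherwise. So $A$ is pure.

## 4. Selflessness

Let $(D,\rho)=(A,\tau)*(A,\tau)$, and let $D_1,D_2$ be the two copies of $A$. We recall the construction [VDN].

A *reduced word of type* $I=(i_1,\dots,i_n)$, where $n\ge1$ and the indices alternate between $1$ and $2$, is a product $a_1\cdots a_n$ with $a_k\in D_{i_k}^\circ:=D_{i_k}\cap\ker\rho$. The algebraic unital free product is the dense \*-subalgebra
$$D_0=\mathbb C1\oplus\bigoplus_IW_I,\qquad W_I=D_{i_1}^\circ\otimes\dots\otimes D_{i_n}^\circ .$$
For the inner product $\langle x,y\rangle=\rho(y^*x)$, this sum is orthogonal and each $W_I$ carries the tensor product inner product. The state $\rho$ is a trace, and $D$ acts faithfully on $L^2(D,\rho)$.

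The next lemma is a case of Hasegawa's theorem [H]; see [KP, Section 1]. Our proof cuts words as in the Khintchine inequality of Ricard and Xu [RX], and removes a polynomial loss by taking powers, as in [AGKP].

**Lemma 4.** *Let $\pi:D_0\to B$ be a unital \*-homomorphism into a C\*-algebra. Suppose that $Q_1,Q_2\in B$ are projections with $Q_1+Q_2=1$ and*
$$Q_i\pi(a)Q_i=\rho(a)Q_i\qquad(a\in D_i,\ i=1,2).$$
*Then $\|\pi(x)\|\le\|x\|$ for all $x\in D_0$.*

*Proof.* Fix $x\in D_0$ and a type $I=(i_1,\dots,i_n)$. Let $x_I$ be the component of $x$ in $W_I$. We first prove
$$\|\pi(x_I)\|\le2n\|x\|.\tag{7}$$
We omit $\pi$ in products that involve the projections.

*Step 1: a telescoping sum.* Put $q_k=Q_{i_k}$ for $1\le k\le n$, and $q_0=q_{n+1}=1$. For a reduced word $a_1\cdots a_n$ of type $I$ we have $q_ka_kq_k=0$, hence
$$a_kq_k=q_{k-1}a_kq_k.\tag{8}$$
For $1\le k\le n$, define a linear map $T_k:W_I\to B$ by
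$$T_k(a_1\cdots a_n)=(a_1\cdots a_{k-1}q_{k-1})\,a_k\,(q_{k+1}a_{k+1}\cdots a_n).$$
Write $b_k=a_1\cdots a_kq_ka_{k+1}\cdots a_n$. For $k<n$, the right side above equals $b_{k-1}-b_k$, by (8) and $q_{k+1}=1-q_k$. For $k=n$ it equals $b_{n-1}$. These terms sum to $b_0=\pi(a_1\cdots a_n)$. Hence $\pi(x_I)=\sum_kT_k(x_I)$, and it suffices to show that $\|T_k(x_I)\|\le2\|x\|$.

*Step 2: reduction to a matrix over $A$.* Fix $k$ and write $x_I$ as a finite sum
$$x_I=\sum_{\alpha,\beta}v_\alpha c_{\alpha\beta}w_\beta^*,\qquad c_{\alpha\beta}\in D_{i_k}^\circ .$$
Here $(v_\alpha)$ and $(w_\beta)$ are orthonormal families in $W_{(i_1,\dots,i_{k-1})}$ and $W_{(i_n,\dots,i_{k+1})}$. For the empty type, the family is $\{1\}$.

For reduced words $v=a_1\cdots a_l$ and $v'=a_1'\cdots a_l'$ of type $(i_1,\dots,i_l)$, induction on $l$ using (8) gives
$$q_lv^*v'q_l=\prod_{j=1}^l\rho(a_j^*a_j')\;q_l=\rho(v^*v')\,q_l .$$
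So the row $(v_\alpha q_{k-1})_\alpha$ is a contraction. The same argument for the reversed type shows that the row $(w_\beta q_{k+1})_\beta$ is a contraction. Since
$$T_k(x_I)=\sum_{\alpha,\beta}(v_\alpha q_{k-1})\,c_{\alpha\beta}\,(w_\beta q_{k+1})^*,$$
and $\pi$ is completely contractive on the C\*-algebra $D_{i_k}$, we obtain $\|T_k(x_I)\|\le\|[c_{\alpha\beta}]\|$.

*Step 3: this matrix is a difference of two compressions of $x$.* Put $\gamma_{\alpha\beta}=\langle xw_\beta,v_\alpha\rangle$. Then $\|[\gamma_{\alpha\beta}]\|\le\|x\|$ by orthonormality.

Let $\xi,\eta\in D_{i_k}$. Use the trace property, and split $\eta\xi^*$ into its trace-zero and scalar parts:
$$\langle xw_\beta\xi,v_\alpha\eta\rangle=\langle x,v_\alpha\eta\xi^*w_\beta^*\rangle=\langle c_{\alpha\beta}+\gamma_{\alpha\beta}1,\eta\xi^*\rangle=\langle(c_{\alpha\beta}+\gamma_{\alpha\beta}1)\xi,\eta\rangle .$$
The maps $(\eta_\alpha)\mapsto\sum v_\alpha\eta_\alpha$ and $(\xi_\beta)\mapsto\sum w_\beta\xi_\beta$ are isometries from direct sums of copies of $L^2(D_{i_k})$ into $L^2(D)$, because the words in $v_\alpha$ and $w_\beta$ do not end in $D_{i_k}^\circ$. Hence $\|[c_{\alpha\beta}+\gamma_{\alpha\beta}1]\|\le\|x\|$. So $\|[c_{\alpha\beta}]\|\le2\|x\|$, which proves (7).

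*Step 4: powers.* Suppose that $x$ involves only words of length at most $N$, where $N\ge1$. There are two types of each length, so (7) gives
$$\|\pi(x)\|\le\big(1+2N(N+1)\big)\|x\|\le5N^2\|x\| .$$
Apply this to $(x^*x)^j$, which involves only words of length at most $2jN$:
$$\|\pi(x)\|^{2j}\le20j^2N^2\|x\|^{2j}.$$
Take $2j$-th roots and let $j\to\infty$. ∎

**Proposition 5.** *Every admissible $A$ is selfless.*

*Proof.* Clearly $A\neq\mathbb C$. Define $\pi:D_0\to C^*(A,u)$ by $a\mapsto a$ on $D_1$ and $a\mapsto uau^*$ on $D_2$. By (1) and $Q\le uPu^*$, Lemma 4 applies with $Q_1=P$ and $Q_2=Q$. So $\pi$ extends to a \*-homomorphism $D\to A^{\mathcal U}$.

To see that $\pi$ preserves the trace, put $R_1=Q$, $R_2=uQu^*$ and $R=R_1+R_2$. By (1),
$$\pi(a)(1-R_i)=R_i\,\pi(a)(1-R_i)\qquad(a\in D_i^\circ).$$
Let $y$ be the image of a reduced word of type $(i_1,\dots,i_n)$. Since $R_1\perp R_2$, applying this identity letter by letter from the right gives $y(1-R)=R_{i_1}y(1-R)$. Hence $(1-R)y(1-R)=0$.

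By (3), the estimate (4) applies with $v=u^2$. As $\tau^{\mathcal U}$ is a trace, it gives $\tau^{\mathcal U}(y)=0$. Thus $\tau^{\mathcal U}\circ\pi=\rho$.

Finally, if $\pi(x)=0$, then $\rho(z^*x^*xz)=0$ for all $z\in D$. So $x$ acts as zero on $L^2(D,\rho)$, and $x=0$. ∎

## 5. End of the proof of the theorem

Let $A=\mathsf{BD}(F_d,\sigma)$. It is unital and separable by construction. By Lemma 1 and Sections 3 and 4, it is simple, monotracial, pure and selfless, with stable rank one and real rank zero.

For the two remaining assertions, write
$$L^2(A,\tau)=\bigoplus_{g\in G}L^2(X,\mu)\,u_g .$$

**$A$ is not nuclear.** Compression to $\overline{\operatorname{span}}\{u_g:g\in G\}=\ell^2(G)$ defines a conditional expectation $fu_g\mapsto\mu(f)u_g$ from $A$ onto $C_r^*(G)$. Nuclearity passes to the range of a conditional expectation, and $C_r^*(G)$ is not nuclear.

**$A$ is not $\mathcal Z$-stable.** We use the Murray–von Neumann argument against property $\Gamma$, in the form given by Effros [E]. For $S\subset G$, let $\Pi_S$ be the projection onto the summands indexed by $S$. Conjugation by $u_h$ is a unitary on $L^2(A,\tau)$ that carries $\Pi_S$ to $\Pi_{hSh^{-1}}$.

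Let $(x_n)$ be a bounded sequence in $A$ with $\|[x_n,a]\|\to0$ for all $a\in A$. Then
$$\nu(S)=\lim_{\mathcal U}\|\Pi_Sx_n\|_2^2$$
is a finite, finitely additive, conjugation-invariant measure on $G$.

For a generator $s$, let $Y_s$ be the set of nontrivial reduced words that do not begin with $s^{\pm1}$. The sets $s^kY_ss^{-k}$, $k\ge0$, are pairwise disjoint, so $\nu(Y_s)=0$. For distinct generators $s,t$ we have $Y_s\cup Y_t=G\setminus\{e\}$. Therefore
$$\lim_{\mathcal U}\|x_n-E(x_n)\|_2=0 .$$
Since $E$ is contractive and $C(X)$ is commutative, any two such sequences satisfy $\lim_{\mathcal U}\|[x_n,y_n]\|_2=0$.

Suppose that $A\cong A\otimes\mathcal Z\cong A\otimes\mathcal Z^{\otimes\infty}$. Choose noncommuting $x,y\in\mathcal Z$, and let $x_n,y_n$ be their copies in the $n$-th factor $\mathcal Z$. These sequences are bounded and asymptotically central. The trace $\tau$ restricts on each factor to the unique trace of $\mathcal Z$, which is faithful. So $\|[x_n,y_n]\|_2$ is a positive constant, a contradiction.

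This completes the proof of the theorem. ∎
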